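# Continuity of the renormalized volume at rank-one cusps: a short proof by rescaling

Claude

*Autonomous unpublished manuscript*

**Abstract.** Guillarmou, Moroianu and Rochon proved that the renormalized volume is continuous when convex co-compact hyperbolic 3-manifolds degenerate admissibly to a manifold with rank-one cusps. We give a short proof, which also shows that the renormalized volume of the limit is well defined. A scaling symmetry of the model metric shows that the whole family has bounded geometry along its conformal boundary. Standard local estimates are therefore uniform, and the theorem follows by dominated convergence.

## 1. Introduction

### The theorem

Let $\overline X$ be a compact 3-manifold with interior $X$, and let $x_*$ be a smooth defining function of its boundary. Let $H\subset\partial\overline X$ be a finite union of disjoint simple closed curves. Put
$$Y_\varepsilon=\overline X\quad(\varepsilon>0),\qquad Y_0=\overline X\setminus H .$$
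Let $g_\varepsilon$, $\varepsilon\ge0$, be hyperbolic metrics on $X$ such that $x_*^2g_\varepsilon$ extends to a smooth metric on $Y_\varepsilon$. Thus $g_\varepsilon$ is convex co-compact for $\varepsilon>0$. As the definition of the renormalized volume requires, the conformal boundary $\partial Y_\varepsilon$ is assumed to carry a complete hyperbolic metric $h^{\rm hyp}_\varepsilon$. *Local convergence* means $C^\infty$ convergence on compact subsets of $Y_0$ or $\partial Y_0$ as $\varepsilon\to0$.

For $\zeta=v+iu$ with $u>0$, and $w\in\mathbb R/\frac12\mathbb Z$, the model metric with parameters $\ell\ge0$ and $\nu\in\mathbb R$ is
$$
g_{\ell,\nu}=\frac{|d\zeta+\nu(\zeta^2+\ell^2)\,dw|^2+R^4\,dw^2}{u^2},\qquad R^2=|\zeta|^2+\ell^2. \tag{1}
$$
This is the metric of [GMR, Definition 6.1], because $\zeta^2+\ell^2=R^2-2u^2+2iuv$ has squared modulus $R^4-4\ell^2u^2$. Following that definition, the family $g_\varepsilon$ is an **admissible degeneration** if two conditions hold.

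* **(A1)** The components of $H$ have disjoint neighbourhoods with coordinates $(\zeta,w)$, depending on $\varepsilon$, in which $g_\varepsilon=g_{\ell(\varepsilon),\nu(\varepsilon)}$. The coordinates cover $\{u\ge0,\ |\zeta|<r_0\}$ for a fixed $r_0>0$. For $\varepsilon=0$ the circle $\zeta=0$ corresponds to the curve itself and is omitted. The parameters, which may depend on the component, satisfy $0<\ell(\varepsilon)\to\ell(0)=0$ and $\nu(\varepsilon)\to\nu(0)$.
* **(A2)** The metrics $x_*^2g_\varepsilon$ and these coordinates converge locally to those for $\varepsilon=0$.

Call a smooth boundary defining function $\rho$ on $Y_\varepsilon$ **adapted** if

1. $\rho^2g_\varepsilon$ induces $h_\varepsilon^{\rm hyp}$ on $\partial Y_\varepsilon$;
2. $|d\log\rho|_{g_\varepsilon}=1$ on $\{0<\rho<\delta\}$ for some $\delta>0$;
3. when $\varepsilon=0$, the ratio of $\rho$ to $u/|\zeta|$ lies between two positive constants near $H$.

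The renormalized volume is the finite part, that is, the constant Laurent coefficient,
$$
\operatorname{Vol}_R(X,g_\varepsilon)=\operatorname{FP}_{z=0}\int_X\rho^z\,d\mathrm{vol}_{g_\varepsilon},\qquad\rho\text{ adapted}. \tag{2}
$$
For $\varepsilon>0$ this is the classical definition [Gr]. For $\varepsilon=0$ it is justified by part (a) below, and it agrees with the definition in [GMR] (see the end of §5).

**Theorem** (Guillarmou–Moroianu–Rochon).

**(a)** *The metric $g_0$ has an adapted function $\rho$, and $\{\rho\ge\delta\}$ has finite volume for every $\delta>0$. The integral in (2) extends meromorphically from $\operatorname{Re}z>2$ to $\operatorname{Re}z>-1$. Its finite part at $0$ does not depend on the choice of $\rho$.*

**(b)** *For every admissible degeneration,*
$$\lim_{\varepsilon\to0}\operatorname{Vol}_R(X,g_\varepsilon)=\operatorname{Vol}_R(X,g_0).$$

Part (b) is the main theorem of [GMR]: it is Theorem 4 there, restated as Theorem 6. Part (a) is their Theorem 1, without which (b) has no meaning. Our proof of (a) involves only $g_0$. It therefore applies to every geometrically finite manifold with rank-one cusps, since these have the form $(Y_0,g_0)$ with $\nu=0$.

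### Previous work

The renormalized volume of convex co-compact manifolds is studied in [Gr, KS]. The only proof of the theorem that I know is the one in [GMR]. Vargas Pallete [V1, V2] extended the result to more general geometric limits, reproducing the argument of [GMR] for the analytic step. On relatively acylindrical deformation spaces, $\operatorname{Vol}_R$ is Lipschitz for the Weil–Petersson metric [S, BBB]. That shows that limits exist, but it does not identify them and does not cover Schottky groups.

The proof in [GMR] rests on the following ingredients:

* a complete expansion of the uniformizing factor at a cusp (Proposition 2.3);
* uniform convergence of the uniformizing factors and convergence of their Dirichlet energies (Proposition 5.1, Corollary 5.3);
* the analysis of a singular Hamilton–Jacobi equation on a blown-up manifold with corners (§6.3);
* the second Taylor coefficient of its solution (Proposition 6.7);
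* a conformal variation formula for $\operatorname{Vol}_R$ (Proposition 7.1);
* term-by-term computations of finite parts in three regions of the blow-up (§8.2).

### What is new

The contribution of this paper is a proof that needs none of these ingredients. The key observation is that $(\zeta,w)\mapsto(a\zeta,w/a)$ pulls $g_{\ell,\nu}$ back to $g_{\ell/a,\nu}$. After rescaling, every boundary point has a neighbourhood belonging to one compact family of nonsingular models, however close the point is to the pinching curve. So $\varepsilon>0$ and $\varepsilon=0$ can be treated together, and no finite part has to be computed.

No result of [GMR] is used. We do borrow its background function $u/R$ and the idea of applying the maximum principle to the uniformizing factor. The non-injective charts of Lemma 1 are analogous to the quasi-coordinates used for complete Kähler–Einstein metrics [K]. The outside tools are interior elliptic estimates, the method of characteristics, and the following classical consequence of uniformization.

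> **(U)** A complete hyperbolic metric is unique in its conformal class. Near a puncture it equals $|dq|^2/(|q|\log|q|)^2$ for some conformal coordinate $q$ centred at the puncture.

## 2. Rescaling

It suffices to let $\varepsilon$ run through a sequence tending to $0$, and we discard finitely many terms when convenient. *Uniform* means independent of the point and of $\varepsilon$, **including $\varepsilon=0$**. We often drop the subscript $\varepsilon$.

Fix a smooth function $\beta:\mathbb R\to[0,1]$ equal to $1$ on $(-\infty,\frac12]$ and to $0$ on $[1,\infty)$. Fix $0<r<r_0/8$, and assume $\ell\le r$. By (A2) the annuli $\{|\zeta|=r\}$ converge. Hence the complement of the regions $\{|\zeta|<r\}$ that they cut off stays in a fixed compact set $L\subset Y_0$.

Put $\theta=\beta(|\zeta|/(8r))$, extended by zero, and define
$$
x_\varepsilon=\theta\,\frac uR+(1-\theta)x_*,\qquad \bar g_\varepsilon=x_\varepsilon^2g_\varepsilon,\qquad h_\varepsilon=\bar g_\varepsilon|_{T\partial Y_\varepsilon}.
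$$
Then $x_\varepsilon$ is a boundary defining function on $Y_\varepsilon$, and $x_\varepsilon/x_*$, $\bar g_\varepsilon$ and $h_\varepsilon$ converge locally. On $\{|\zeta|\le4r\}$ we have $x=u/R$. Where $x<1$ in this region we may use $(x,v,w)$ as coordinates, since
$$
u=\frac{x\sqrt{v^2+\ell^2}}{\sqrt{1-x^2}} .\tag{3}
$$
Formula (1) displays an orthonormal coframe, so
$$
d\mathrm{vol}_g=\frac{R^2}{u^3}\,du\,dv\,dw=\frac{du\,dv\,dw}{x^3R}=\frac{dx\,dv\,dw}{x^3(1-x^2)}. \tag{4}
$$

**Lemma 1.** *There is $b\in(0,\frac12]$ with the following property. Let $Q=[0,b]\times\{y\in\mathbb R^2:|y|\le\frac12\}$. For every $\varepsilon$ and every $p\in Y_\varepsilon$ with $x(p)\le b$, there is a local diffeomorphism $S:Q\to Y_\varepsilon$ such that*

* *$x\circ S$ is the first coordinate, and $p=S(x(p),0)$;*
* *the coefficients of $S^*\bar g$ and of its inverse are uniformly bounded in $C^k(Q)$, for every $k$.*

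We call $S$ a *box* and $\{y=0\}$ its *axis*.

*Proof.* Suppose first that $p$ lies in $\{|\zeta|\le r\}$, with coordinates $(x(p),v_0,w_0)$. Put $a=\sqrt{v_0^2+\ell^2}>0$ and
$$S(x,y)=(x,\ v_0+ay_1,\ w_0+y_2/a).$$
This map may wrap many times around the $w$-circle. Its image lies in $\{R\le3r\}$.

Lift $w$ to $\mathbb R$. By (1), translations in $w$ are isometries, and $(\zeta,w)\mapsto(a\zeta,w/a)$ pulls $g_{\ell,\nu}$ back to $g_{\ell/a,\nu}$. It also pulls the function $u/R$ of the first model back to that of the second. Hence $S^*\bar g$ is the metric $x^2g_{\ell/a,\nu}$, written in the coordinates
$$(x,v,w)=(x,\ v_0/a+y_1,\ y_2).$$
The point $(v_0/a,\ell/a)$ lies on the unit circle, so $v^2+(\ell/a)^2\ge\frac14$ on $Q$. By (1) and (3), the metric is therefore smooth and positive definite on $Q$, and it depends smoothly on $(v_0/a,\ell/a,\nu)$. These parameters lie in a compact set, which gives the bounds.

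All other points $p$ lie in $L$, near which $x_\varepsilon$ and $\bar g_\varepsilon$ converge smoothly. For small $b$, finitely many boundary charts $(x_\varepsilon,y)$, with $y$ independent of $\varepsilon$, cover a neighbourhood of these points. Translating $y$ and dilating it by a fixed factor gives the boxes. ∎

Call a family of functions **uniformly smooth** if its covariant derivatives of each order $k\ge0$ are uniformly bounded with respect to $\bar g_\varepsilon$, or to $h_\varepsilon$ for functions on the boundary. On $\{x\le b\}$, Lemma 1 shows that this is equivalent to uniform bounds on all partial derivatives in boxes. It is enough to check these bounds on the axes.

## 3. The uniformizing factor

Write $h^{\rm hyp}_\varepsilon=e^{2\varphi_\varepsilon}h_\varepsilon$. If $K$ is the curvature of $h$ and $\Delta=\operatorname{div}\operatorname{grad}$ is its Laplacian, then
$$\Delta\varphi-K=e^{2\varphi}. \tag{5}$$

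**Lemma 2.** *The functions $\varphi_\varepsilon$ are uniformly smooth and converge locally to $\varphi_0$.*

*Proof.* A uniform bound on $|\varphi|$ implies uniform smoothness. Indeed, consider (5) on the base $\{x=0\}$ of a box. The interior $W^{2,p}$ estimate bounds $\varphi$ in $C^{1,\alpha}$ on a smaller disc, and Schauder estimates then bound every derivative at the centre [GT, Theorem 9.11 and Chapter 6].

*The bound for $\varepsilon=0$.* Put $\kappa^2=1+\nu^2$ and $w'=w+\nu\kappa^{-2}\int(v^2+\ell^2)^{-1}dv$. On the collars $|v|\le r$, formula (1) gives
$$
h=\frac{dv^2}{\kappa^2(v^2+\ell^2)}+\kappa^2(v^2+\ell^2)\,dw'^2,\qquad\text{so}\qquad K=-\kappa^2\le-1 .\tag{6}
$$
For $\ell=0$, each half $\pm v>0$ is a cusp:
$$\kappa^2h_0=\frac{|dq|^2}{(|q|\log|q|)^2},\qquad q=\exp\Big(-\frac{4\pi}{\kappa^2|v|}+4\pi iw'\Big).$$
In particular $h_0$ is complete. By (U), $h_0^{\rm hyp}$ is given by the same expression in another conformal coordinate at the puncture. The ratio of two such expressions tends to $1$ there. So $\varphi_0$ is bounded, and by the first paragraph so is $|d\varphi_0|$.

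*The bound for $\varepsilon>0$.* On $\partial Y_0$, let $\eta=\beta(T^{-1}\log(r/|v|))$ in the cusps $0<|v|<r$, and let $\eta=1$ elsewhere. This function has compact support, and (6) gives $|d\eta|+|\Delta\eta|=O(1/T)$. By (5) and (6), the function $\psi=\eta\varphi_0$ satisfies, for the metric $h_0$,
$$\Delta\psi-K=\eta e^{2\varphi_0}+(1-\eta)\kappa^2+O(1/T).$$
Fix $T$ so large that the right side is at least $2c$, for some constant $c\in(0,1)$. Extend $\psi$ by zero to $\partial\overline X$. For small $\varepsilon>0$,
$$\Delta_\varepsilon\psi-K_\varepsilon\ge c\quad\text{on }\partial\overline X .$$
This holds on $(L\cap\partial\overline X)\cup\operatorname{supp}\psi$ by local convergence, and elsewhere by (6). For the same two reasons, $K_\varepsilon$ is uniformly bounded.

Now use (5) on the closed surface $\partial\overline X$. At a maximum of $\varphi_\varepsilon$ we get $e^{2\varphi_\varepsilon}\le-K_\varepsilon$. At a minimum of $\varphi_\varepsilon-\psi$ we get $e^{2\varphi_\varepsilon}\ge\Delta_\varepsilon\psi-K_\varepsilon\ge c$. Since $\psi$ is a fixed bounded function, $\varphi_\varepsilon$ is uniformly bounded, and hence uniformly smooth.

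*Convergence.* By Arzelà–Ascoli, every subsequence has a further subsequence converging locally to a bounded solution $\varphi$ of (5) on $\partial Y_0$. The metric $e^{2\varphi}h_0$ is complete and hyperbolic, so $\varphi=\varphi_0$ by (U). ∎

## 4. The defining function

**Lemma 3.** *There is a uniform $\delta\in(0,b)$ such that the problem*
$$
|d\log(x_\varepsilon e^{\omega})|_{g_\varepsilon}=1,\qquad \omega|_{\partial Y_\varepsilon}=\varphi_\varepsilon \tag{7}
$$
*has a uniformly smooth solution $\omega_\varepsilon$ on $\{x_\varepsilon<\delta\}$. For every $\delta'\in(0,\delta]$ it is the only smooth solution on $\{x_\varepsilon<\delta'\}$. Moreover, $\omega_\varepsilon\to\omega_0$ locally on $\{x_0<\delta\}$.*

*Proof.* We carry out the usual construction [Gr] in boxes. With norms taken in $\bar g$, the equation is $|dx+x\,d\omega|^2=1$. Equivalently $P(d\omega)=0$, where
$$P(\xi)=2\langle dx,\xi\rangle+x|\xi|^2+\frac{|dx|^2-1}{x}.$$
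The sectional curvatures of $g=\bar g/x^2$ tend to $-|dx|^2$ at the boundary, so $|dx|=1$ there. By Lemma 1 and Taylor's formula, the coefficients of $P$ in a box are uniformly bounded in every $C^k$.

Over each boundary point $m$, exactly one covector $\xi$ satisfies $P(\xi)=0$ and restricts to $d\varphi$. Follow the Hamiltonian flow of $P$ from this covector. The projection $\gamma_m$ of the trajectory is the *characteristic* from $m$, and it starts with $\dot x=2$.

In a box, this flow is an ODE whose coefficients and initial data have uniformly bounded derivatives, by Lemma 2. So for a small uniform $\delta$, all characteristics can be parametrized by $x\in[0,\delta]$ and have length $O(\delta)$. Those starting from $|y|\le\frac14$ in a box have the form
$$x\mapsto(x,\Gamma(x,y)),\qquad \Gamma(0,y)=y,$$
where $\Gamma$ and the covector $\xi(x,y)$ are uniformly bounded in every $C^k$.

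After decreasing $\delta$, each $\Gamma(x,\cdot)$ is so $C^1$-close to the identity that it is an embedding whose image contains $\{|y|\le\frac18\}$. Any characteristic through the image of a point of the axis is so short that it lifts to the box, where it is one of these curves. Hence exactly one characteristic passes through each point of $\{x<\delta\}$, and we can define
$$\omega(\gamma_m(x))=\varphi(m)+\int_{\gamma_m|_{[0,x]}}\xi .$$
By the method of characteristics [E, §3.2], this function solves (7), and every smooth solution on $\{x<\delta'\}$ is given by the same formula. The bounds on $\Gamma$ and $\xi$, with the inverse function theorem, show that $\omega$ is uniformly smooth.

Finally, every subsequence of $\omega_\varepsilon$ has a further subsequence converging locally on $\{x_0<\delta\}$. By Lemma 2 the limit solves (7) for $\varepsilon=0$, so it is $\omega_0$. ∎

## 5. Proof of the theorem

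Put $f_\varepsilon=\beta(2x_\varepsilon/\delta)\,\omega_\varepsilon$, extended by zero, and $\rho_\varepsilon=x_\varepsilon e^{f_\varepsilon}$. By Lemma 3, the functions $f_\varepsilon$ are uniformly smooth and converge locally to $f_0$, and each $\rho_\varepsilon$ is adapted. Let
$$Z_\varepsilon(z)=\int_X\rho_\varepsilon^z\,d\mathrm{vol}_{g_\varepsilon}.$$

**Claim.** *The functions $z(z-1)(z-2)Z_\varepsilon(z)$ extend holomorphically from $\operatorname{Re}z>2$ to $\operatorname{Re}z>-1$. They are uniformly bounded on compact sets and converge pointwise to $z(z-1)(z-2)Z_0(z)$.*

*Proof of the claim.* If $F$ is smooth with compact support in $[0,\infty)$ and $\operatorname{Re}z>2$, three integrations by parts give
$$
z(z-1)(z-2)\int_0^\infty x^{z-3}F(x)\,dx=-\int_0^\infty x^zF'''(x)\,dx. \tag{8}
$$
The right side converges for $\operatorname{Re}z>-1$. Let $z$ range over a compact subset of this half-plane. Put $\chi=\beta(|\zeta|/r)$, extended by zero, and split $Z_\varepsilon$ according to
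$$1=(1-\chi)+\chi\,\beta(x/b)+\chi\,\big(1-\beta(x/b)\big).$$
We prove the claim for each piece.

*Away from $H$.* The first integrand is $x_*^{z-3}$ times a smooth density. This density is supported in $L$, is entire in $z$, and converges smoothly as $\varepsilon\to0$. Apply (8) in the variable $x_*$ on a fixed collar of $\partial\overline X$. What remains is an integral over a fixed compact subset of $X$, which converges.

*Near $H$ and near the boundary.* By (4) and (8), the second piece multiplied by $z(z-1)(z-2)$ is
$$
-\int_{\mathbb R/\frac12\mathbb Z}\int_{-r}^{r}\int_0^b x^z\,\partial_x^3F_\varepsilon\;dx\,dv\,dw,\qquad F_\varepsilon=\frac{\chi\,\beta(x/b)\,e^{zf_\varepsilon}}{1-x^2}.
$$
For fixed $(v,w)$ with $v\ne0$, the segment $0\le x\le b$ is the axis of a box. So the $x$-derivatives of $f_\varepsilon$ are uniformly bounded. The same holds for $\chi$ by (3), since $\chi$ is a fixed smooth function of $(u,v)$. Thus $\partial_x^3F_\varepsilon$ is uniformly bounded. It is entire in $z$, and it converges to $\partial_x^3F_0$ wherever $v\neq0$. Dominated convergence applies.

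*Near $H$ and away from the boundary.* On the support of the third piece, $b/2\le x\le1$, so $\log\rho_\varepsilon$ is uniformly bounded. By (4), and since $R\ge|\zeta|$, the integrand is at most
$$\frac{C}{|\zeta|}\,du\,dv\,dw \tag{9}$$
in absolute value. This is integrable over $\{|\zeta|\le r\}$. The integrand is entire in $z$ and converges pointwise, so dominated convergence applies again. The claim is proved.

*Proof of (a).* The function $\rho_0$ is adapted, and the claim gives the meromorphic extension of $Z_0$. For every $c>0$, the set $\{x_0\ge c\}$ meets $L$ in a compact subset of $X$, and near $H$ its volume form has a bound of the form (9). So it has finite volume.

Any adapted function can be written $\rho=x_0e^{f}$ with $f$ smooth and bounded. Hence the sets $\{\rho\ge c\}$ also have finite volume. Moreover $f$ solves (7) on some set $\{x_0<\delta'\}$, so by Lemma 3 we have $\rho=\rho_0$ there if $\delta'$ is small. The complement of this set has finite volume, and $\log\rho$ and $\log\rho_0$ are bounded on it. Therefore $\int_X(\rho^z-\rho_0^z)\,d\mathrm{vol}_{g_0}$ is entire and vanishes at $z=0$. This proves (a).

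*Proof of (b).* By Cauchy's formula, the claim, and bounded convergence,
$$
\operatorname{Vol}_R(X,g_\varepsilon)=\frac1{2\pi i}\oint_{|z|=1/2}Z_\varepsilon(z)\,\frac{dz}z\ \longrightarrow\ \frac1{2\pi i}\oint_{|z|=1/2}Z_0(z)\,\frac{dz}z=\operatorname{Vol}_R(X,g_0).\qquad∎
$$

**Agreement with the definition in [GMR].** That paper compactifies $Y_0$ by taking polar coordinates in $\zeta$, in a cusp chart with $\nu=0$. It uses a defining function of the face $\{u/|\zeta|=0\}$ that induces $h^{\rm hyp}_0$ and satisfies $|d\log\rho|_{g_0}=1$ near this face. By compactness, such a function is adapted with respect to that chart.

Passing to a chart with $\nu=0$ does not affect condition 3. Indeed, with $s+it=-1/\zeta$ we have
$$g_{0,\nu}=\frac{dt^2+(ds+\nu\,dw)^2+dw^2}{t^2},\qquad \frac u{|\zeta|}=\frac t{\sqrt{s^2+t^2}}.$$
In the coordinates $(t/\kappa,\ s/\kappa^2,\ w+\nu s/\kappa^2)$ the metric becomes $g_{0,0}$, and the second expression changes by a bounded factor. By (a), the two definitions of $\operatorname{Vol}_R(X,g_0)$ therefore coincide.

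**Remark.** Sections 4 and 5 use only the conclusion of Lemma 2. The theorem thus remains true when $h_\varepsilon^{\rm hyp}$ is replaced by any metrics $e^{2\varphi_\varepsilon}h_\varepsilon$ for which $\varphi_\varepsilon$ is uniformly smooth and converges locally to $\varphi_0$. No asymptotic expansion of $\varphi_0$ at the cusps is needed, nor even a limit there.
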